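\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bp}{\boldsymbol{\varphi}}
\newcommand{\bi}{\boldsymbol{\iota}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\be}{\boldsymbol{\eta}}

\begin{document}
\title{On Averaging the Generators of Completely Positive Cocycles.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum Stochastic Generators, Completely Positive Cocycles,
Christensen--Evans Theorem.}

\begin{abstract}
A short proof is given of Belavkin's theorem on the bounded w*-analytic
generators of quantum stochastic completely positive (CP) cocycles over a von
Neumann algebra. The CP part of the generator is found by minimizing a
quadratic form over the tensors $\sum B_j^\dagger\otimes B_j$ with
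$\sum B_j^\dagger B_j=I$. No dilation is constructed, and the theorems of
Christensen--Evans and Kadison--Sakai are proved along the way. The cocycle
is recovered from ordinary differential equations. For a nonlinear generator
it solves Belavkin's integral equation locally in time; examples show that it
may explode, and that it need not satisfy the differential equation read
literally.
\end{abstract}

\maketitle

\section{Quantum Stochastic CP Cocycles and their Germs.}

A continuously observed quantum system evolves by CP maps $\phi_t$ which
depend on the noise. On a von Neumann algebra $\B\subseteq\B(\mathfrak{h})$
such an evolution is specified by an equation
\begin{equation}\label{qsde}
\dd\phi_t(X)=\sum_{\mu,\nu=0}^d\phi_t\bigl(\alpha^\mu_\nu(X)\bigr)\,
\dd A^\nu_\mu,\qquad \phi_0(X)=X,
\end{equation}
driven by the Hudson--Parthasarathy integrators \cite{HP} of time $A^0_0$,
annihilation $A^n_0$, creation $A^0_m$ and exchange $A^n_m$, $1\le m,n\le d$.
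The index $0$ stands for both indices $\pm$ of \cite{B}. Put
$\lambda^m_n(X)=\alpha^m_n(X)+\delta^m_nX$, and
$\lambda^\mu_\nu=\alpha^\mu_\nu$ if $\mu=0$ or $\nu=0$. Belavkin's theorem
\cite[Theorem 3]{B} asserts that if $\phi$ is CP and
$\bl=[\lambda^\mu_\nu]$ is w*-analytic and bounded on the unit ball, then
\begin{equation}\label{form}
\bl(X)=\bp(X)-\bi(X)\bK-\bK^\dagger\bi(X),\qquad
\iota^\mu_\nu(X)=\delta^\mu_0\delta^0_\nu X,
\end{equation}
with a CP map $\bp$, and that such a generator determines a unique CP cocycle
by iteration of an integral equation.

The theorem is stated in \cite{B} without proof. The proofs for linear
generators, due to Belavkin \cite{B2}, Lindsay and Parthasarathy \cite{LP},
and Lindsay and Wills \cite{LW1,LW2}, rest on the work of Christensen and
Evans \cite{CE}. Its hard part is that a bounded derivation with values in a
von Neumann bimodule is inner (see \cite{W}), a result which includes the
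Kadison--Sakai theorem \cite{K,S}. We replace all of this by the minimization
argument of Section 2. From the theory of von Neumann algebras it needs only
the spectral theorem, polar decomposition, central supports, monotone limits
and weak compactness of balls. In particular it uses no decomposition into
types and no fixed point theorem.

Let us fix the meaning of the terms. Let $\Omega=\{X\in\B:\|X\|<R\}$, where
$1\le R\le\infty$. A map $\bl:\Omega\to M_{d+1}(\B)$ is \emph{analytic} if
$\bl=\sum_{p\ge0}\bl^{(p)}$ uniformly on every smaller ball, with $\bl^{(p)}$
a bounded homogeneous polynomial of degree $p$. By Cauchy's estimates, a
w*-analytic map bounded on the unit ball is analytic with $R=1$, and an
analytic map is Lipschitz on every smaller ball. For bounded linear maps we
take $R=\infty$. As in \cite{B}, $\bl$ is always \emph{Hermitian},
$\bl(X^\dagger)=\bl(X)^\dagger$, and a map $\bp$, linear or not, is CP if
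$[\bp(X_{kl})]\ge0$ for every finite matrix $[X_{kl}]\ge0$ with entries in
its domain.

Again as in \cite{B}, $\phi_t(X)$ is an adapted sesquilinear form on the span
of the coherent vectors $\eta\otimes f^\otimes$, where $\eta\in\mathfrak{h}$
and $f\in L^2(\mathbb{R}_+,\mathbb{C}^d)$. It is described by its
\emph{kernels}, the forms on $\mathfrak{h}$ given by
\[
\langle\xi|\phi_t^{f,h}(X)\eta\rangle=
\langle\xi\otimes f^\otimes|\phi_t(X)\,\eta\otimes h^\otimes\rangle\,
e^{-\int_t^\infty\langle f(r)|h(r)\rangle\dd r},
\]
which depend only on the restrictions of $f,h$ to $[0,t]$. The map $\phi_t$
is CP when
\begin{equation}\label{cp}
[X_{kl}]\ge0\quad\Longrightarrow\quad
\bigl[\phi_t^{f_k,f_l}(X_{kl})\bigr]\ge0
\end{equation}
for all finite lists $(f_k)$, repetitions allowed. With $f^0=h^0=1$, equation
\eqref{qsde} means that, weakly,
\begin{equation}\label{weak}
\phi_t^{f,h}(X)=X+\int_0^t\Bigl(\langle f|h\rangle\,\phi_r^{f,h}(X)
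+\sum_{\mu,\nu}\overline{f^\mu}h^\nu\,
\phi_r^{f,h}\bigl(\alpha^\mu_\nu(X)\bigr)\Bigr)\dd r,
\end{equation}
the scalar coefficients being evaluated at $r$. Put
$\Lambda_r^{f,h}=\sum\overline{f^\mu(r)}h^\nu(r)\lambda^\mu_\nu$. For linear
$\phi$ the integrand is $\phi_r^{f,h}(\Lambda_r^{f,h}(X))$. In all cases
\eqref{weak} gives, for $f,h$ constant near $0$,
\begin{equation}\label{germ}
\phi_t^{f,h}(X)=X+t\Lambda_0^{f,h}(X)+o(t)\qquad\text{weakly, as }t\downarrow0.
\end{equation}
We call $\bl$ the \emph{germ} of any family satisfying \eqref{germ}, even if
its kernels are defined only for small $t$, depending on $f,h,X$.

Finally, put $\phi_{s,t}^{f,h}=\phi_{t-s}^{f(s+\cdot),h(s+\cdot)}$. The
cocycle identity reads
$\phi_{r,t}^{f,h}=\phi_{r,s}^{f,h}\circ\phi_{s,t}^{f,h}$. The action of a
nonlinear map on a form involving the noise is not specified in \cite{B}. We
let it act on the kernels, as a linear map does.

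We first reduce the problem to linear maps. The first assertion below, with
its proof, is that of \cite[Theorem 1]{B}. The second adapts the splitting of
a nonlinear CP map into homogeneous parts \cite{AC}.

\begin{theorem}\label{T1}
The germ $\bl$ of a CP family is conditionally CP: for $[X_{kl}]\ge0$ with
entries in $\Omega$ and $\be_k=(\eta_k^\mu)\in\mathfrak{h}^{d+1}$,
\begin{equation}\label{ccp}
\sum_{k,l}\langle\eta_k^0|X_{kl}\eta_l^0\rangle=0\quad\Longrightarrow\quad
\sum_{k,l}\langle\be_k|\bl(X_{kl})\be_l\rangle\ge0.
\end{equation}
If $\bl$ is analytic and conditionally CP, then $\bl^{(1)}$ is conditionally
CP, and $\bl^{(p)}$ is CP for every $p\ne1$.
\end{theorem}

\begin{proof}
Let $g_0=0$, and let $g_n$ be the $n$-th basis vector of $\mathbb{C}^d$ times
the indicator of $[0,1]$. Put $\xi_{kn}=\eta_k^n$ and
$\xi_{k0}=\eta_k^0-\sum_n\eta_k^n$, so that
$\sum_jg_j^\nu(0)\xi_{kj}=\eta_k^\nu$ for all $\nu$. The function
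\[
F(t)=\sum_{k,l}\sum_{i,j=0}^d
\langle\xi_{ki}|\phi_t^{g_i,g_j}(X_{kl})\xi_{lj}\rangle
\]
is nonnegative by \eqref{cp}. The two sums in \eqref{ccp} are $F(0)$ and
$F'(0)$, which proves \eqref{ccp}.

Now let $z,w$ run over the $N$-th roots of unity, $N>p+1$. Apply \eqref{ccp}
to the positive matrix $[\bar zwX_{kl}]$, indexed by $(k,z),(l,w)$, and to the
vectors $w^{-p}\be_l$. Its hypothesis becomes
\[
\sum_{z,w}(\bar zw)^{1-p}\sum_{k,l}\langle\eta_k^0|X_{kl}\eta_l^0\rangle=0,
\]
which is automatic if $p\ne1$. Its conclusion becomes
\[
\sum_{j\equiv p\ (\mathrm{mod}\,N)}\ \sum_{k,l}
\langle\be_k|\bl^{(j)}(X_{kl})\be_l\rangle\ge0.
\]
As $N\to\infty$ only the term $j=p$ survives. Homogeneity removes the
restriction $X_{kl}\in\Omega$.
\end{proof}

\section{An Averaging Theorem for the Form-Generator.}

In this section $\bl$ is bounded, linear and Hermitian. Let $\mathcal{E}$ be
the direct sum of $d+1$ copies of the algebraic tensor product $\B\otimes\B$,
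and write $Xe_\mu B$ for $X\otimes B$ in the $\mu$-th copy. This
$\B$-bimodule carries the $\B$-valued Hermitian form
\[
(Xe_\mu B\,|\,Ze_\nu C)=B^\dagger\lambda^\mu_\nu(X^\dagger Z)C,\qquad
q(\xi)=(\xi|\xi),
\]
for which $(\xi|\zeta X)=(\xi|\zeta)X$ and
$(X\xi|\zeta)=(\xi|X^\dagger\zeta)$. Let $\N$ be the kernel of the bimodule
map $Xe_\mu B\mapsto\delta_\mu^0XB$. If $\bl$ is conditionally CP, then
\begin{equation}\label{pos}
q(\xi)\ge0\qquad\text{for all }\xi\in\N.
\end{equation}
Indeed, for $\xi=\sum X_ke_{\mu_k}B_k$ and $\eta\in\mathfrak{h}$, take
$X_{kl}=X_k^\dagger X_l$ and $\eta_k^\mu=\delta^\mu_{\mu_k}B_k\eta$ in
\eqref{ccp}. The form on $\N$ is the dissipation form of \cite{L,EL,B}.

Under \eqref{pos}, each $\|\xi\|_\eta=\langle\eta|q(\xi)\eta\rangle^{1/2}$ is
a Hilbertian seminorm on $\N$, and
\[
\|\xi X\|_\eta=\|\xi\|_{X\eta},\qquad \|X\xi\|_\eta\le\|X\|\,\|\xi\|_\eta.
\]
The inequality is \eqref{pos} for $(\|X\|^2-X^\dagger X)^{1/2}\xi$. The map
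$\partial X=Xe_0-e_0X$ is a derivation into $\N$. Writing
$\lambda=\lambda_0^0$, we have
\begin{equation}\label{diss}
(\partial X|\partial Z)=\lambda(X^\dagger Z)-X^\dagger\lambda(Z)
-\lambda(X^\dagger)Z+X^\dagger\lambda(I)Z,
\end{equation}
so that $\|\partial X\|_\eta\le\kappa\|X\|\,\|\eta\|$ with
$\kappa=2\|\lambda\|^{1/2}$.

By a \emph{mean} we understand a finite sum
\[
\sigma=\sum_jB_j^\dagger e_0B_j,\qquad \sum_jB_j^\dagger B_j=I.
\]
For every mean, $e_0-\sigma$ and $X\sigma-\sigma X$ belong to $\N$. We look
for means which almost commute with $\B$. In the hyperfinite case Lindblad
\cite{L} averaged $U^\dagger e_0U$ with an invariant mean on unitaries. In
general no invariant mean is available, and we minimize $q$ instead.

The ingredients have earlier sources. Averaging towards the centre by maps
$X\mapsto\sum B_j^\dagger XB_j$ was studied by Magajna \cite{Mg}, and
extremal averages take the place of amenability in \cite{JR,Mr}. The estimate
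in Step 1 below is known. Its Hermitian case is an instance of Pisier's
noncommutative Grothendieck inequality \cite{P}, which we prove by the
truncation of Haagerup and Musat \cite{HM}, and the use of polar
decomposition follows Haagerup \cite{H}.

\begin{theorem}\label{T2}
Suppose that \eqref{pos} holds. Then $q(e_0-\sigma)\le9\kappa^2I$ for every
mean $\sigma$, and there is a net of means along which
\[
\|X\sigma-\sigma X\|_\eta\to0\qquad\text{for all }X\in\B,\ \eta\in\mathfrak{h}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: if $\sum B_j^\dagger B_j=I$, then
$\sum q(\partial B_j)\le9\kappa^2I$.}
Fix a unit vector $\eta$ and the number $N$ of terms. Let
$s\le\kappa\sqrt N$ be the supremum of $(\sum\|\partial H_j\|_\eta^2)^{1/2}$
over Hermitian $H_1,\dots,H_N$ with $\sum H_j^2\le I$. For such a family put
$G=\sum\varepsilon_jH_j$, with independent uniform signs $\varepsilon_j$.
Then
\[
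\E G^4=\Bigl(\sum_jH_j^2\Bigr)^2+\sum_{i<j}(H_iH_j+H_jH_i)^2
\le I+2\sum_{i,j}H_iH_j^2H_i\le3I.
\]
Truncate $G$ at $\pm1$. Since $|x|-1\le x^2/4$, this gives Hermitian $G',G''$
with $G=G'+G''$, $\|G'\|\le1$ and $(G'')^2\le G^4/16$. Thus
$H_j=H_j'+H_j''$, where $H_j'=\E\varepsilon_jG'$ and
$H_j''=\E\varepsilon_jG''$. By Bessel's inequality,
\[
\sum_j\|\partial H_j'\|_\eta^2\le\E\|\partial G'\|_\eta^2\le\kappa^2,\qquad
\sum_j(H_j'')^2\le\E(G'')^2\le\tfrac14I.
\]
Hence $s\le\kappa+s/2$, that is, $s\le2\kappa$. For the polar decompositions
$B_j=U_jH_j$ we have $\partial B_j=U_j\,\partial H_j+(\partial U_j)H_j$.
Therefore $\|\partial B_j\|_\eta\le\|\partial H_j\|_\eta+\kappa\|H_j\eta\|$,
and $(\sum\|\partial B_j\|_\eta^2)^{1/2}\le3\kappa$.

\emph{Step 2: $q$ is convex and bounded below on the means.}
Let $\sum B_j^\dagger B_j=I$, $\xi_j\in\mathcal{E}$ and
$\xi=\sum B_j^\dagger\xi_j$. Since
$\sum(B_j\xi|\xi_j)=\sum q(B_j\xi)=q(\xi)$, we have the variance identity
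\[
\sum_jq(\xi_j)-q(\xi)=\sum_jq(\xi_j-B_j\xi).
\]
If $\xi_j=\sigma_jB_j$ with means $\sigma_j$, then $\xi$ is a mean and
$\xi_j-B_j\xi\in\N$. Hence
\begin{equation}\label{jensen}
q\Bigl(\sum_jB_j^\dagger\sigma_jB_j\Bigr)\le\sum_jB_j^\dagger q(\sigma_j)B_j.
\end{equation}
Next let $\sigma=\sum B_j^\dagger e_0B_j$. The two choices $\xi_j=e_0B_j$ and
$\xi_j=-\partial B_j$ give $\xi=\sigma$ and $\xi=\sigma-e_0$, with the same
differences $\xi_j-B_j\xi=e_0B_j-B_j\sigma\in\N$. So
\[
\sum_jB_j^\dagger q(e_0)B_j-q(\sigma)=\sum_jq(\partial B_j)-q(e_0-\sigma)\ge0.
\]
By Step 1, $0\le q(e_0-\sigma)\le9\kappa^2I$ and
$q(\sigma)\ge-(\|q(e_0)\|+9\kappa^2)I$.

\emph{Step 3: the infimum of $q$ is central.}
Consider the central Hermitian elements lying below $q(\sigma)$ for every mean
$\sigma$. They form a nonempty set which is bounded above, strongly closed,
and closed under taking the maximum of two elements. So it has a greatest
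element $c$. We claim that $q(\sigma)\to c$ weakly along some net of means.

Fix $\varepsilon>0$. Choose a maximal family of nonzero partial isometries
$U_j\in\B$, with mutually orthogonal initial projections, for which there are
means $\sigma_j$ such that
\[
U_j^\dagger\bigl(q(\sigma_j)-c\bigr)U_j\le\varepsilon U_j^\dagger U_j.
\]
Suppose that $Q=I-\sum U_j^\dagger U_j\ne0$, and let $z$ be its central
support. Let $P_\sigma$ be the spectral projection of $q(\sigma)-c$ for
$[0,\varepsilon]$. If $P_\sigma z=0$ for all $\sigma$, then
$q(\sigma)\ge c+\varepsilon z$ for all $\sigma$, contrary to the choice of
$c$. So $P_\sigma z\ne0$ for some $\sigma$, which means that
$P_\sigma\B Q\ne0$. The polar decomposition of a nonzero element of this
space gives a partial isometry $U=P_\sigma UQ$ which enlarges the family.
Hence $\sum U_j^\dagger U_j=I$.

For a finite set $J$ of indices put
\[
Q_J=I-\sum_{j\in J}U_j^\dagger U_j,\qquad
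\sigma_J=\sum_{j\in J}U_j^\dagger\sigma_jU_j+Q_Je_0Q_J.
\]
Since $c$ is central, \eqref{jensen} gives
$0\le q(\sigma_J)-c\le\varepsilon I+\|q(e_0)-c\|\,Q_J$. As $Q_J\downarrow0$
and $\varepsilon$ is arbitrary, the claim follows.

\emph{Step 4: a minimizing net almost commutes with $\B$.}
For a unitary $U\in\B$, the midpoint $\tau$ of $\sigma$ and
$U^\dagger\sigma U$ is a mean, so $q(\tau)\ge c$. By the parallelogram law,
\begin{align*}
0\le q(U\sigma-\sigma U)&=q(\sigma-U^\dagger\sigma U)
=2q(\sigma)+2U^\dagger q(\sigma)U-4q(\tau)\\
&\le2\bigl(q(\sigma)-c\bigr)+2U^\dagger\bigl(q(\sigma)-c\bigr)U.
\end{align*}
The right side tends weakly to $0$ along the net of Step 3, and the unitaries
span $\B$.
\end{proof}

\section{The Structure of the Analytic Generators and their Cocycles.}

Only the top row $(K_0,\dots,K_d)$ of $\bK$ enters \eqref{form}, and
$\varphi^m_n=\lambda^m_n$. The maps $\bp$ and $\bl$ differ by a bounded normal
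linear map. So $\bp$ is w*-analytic, bounded on the unit ball, or linear,
whenever $\bl$ is. The normalization $\lambda^0_0(I)\le0$, when imposed, reads
$\varphi^0_0(I)\le K_0+K_0^\dagger$. Equation (8) of \cite{B} is \eqref{qsde}
with the generator \eqref{form}, the map $\bp$ being written there in
factorized form. The corresponding integral equation is
\begin{equation}\label{int}
\phi_t(X)=V_t^\dagger XV_t+\sum_{\mu,\nu}\int_0^t
V_r^\dagger\beta^\mu_\nu\bigl(\phi_{r,t}(X)\bigr)V_r\,\dd A^\nu_\mu(r).
\end{equation}
Here $\beta^m_n(X)=\varphi^m_n(X)-\delta^m_nX$, the other $\beta^\mu_\nu$
equal $\varphi^\mu_\nu$, and $\dd V_t=-\sum_\nu K_\nu V_t\,\dd A_0^\nu$,
$V_0=I$.

On coherent vectors, $V_t(\eta\otimes h^\otimes)=V_t^h\eta\otimes h^\otimes$,
where the invertible operators $V^h_t\in\B$ solve
$\dot V_t^h=-\sum_\nu h^\nu(t)K_\nu V_t^h$, $V_0^h=I$. Put
\[
\Phi_r^{f,h}=\sum_{\mu,\nu}\overline{f^\mu(r)}h^\nu(r)\varphi^\mu_\nu,\qquad
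W_r(Z)=e^{\theta\int_0^r\langle f|h\rangle}\,(V_r^f)^\dagger ZV_r^h.
\]
In terms of $Y(s)=\phi_{s,t}^{f,h}(X)$, equation \eqref{int} and its time
shifts are the case $\theta=1$ of
\begin{equation}\label{kern}
W_s\bigl(Y(s)\bigr)=W_t(X)+\int_s^tW_r\Bigl(\Phi_r^{f,h}\bigl(Y(r)\bigr)
-\theta\langle f(r)|h(r)\rangle Y(r)\Bigr)\dd r.
\end{equation}
A solution is a norm-continuous path $Y$ in $\Omega$. We shall see that it
does not depend on $\theta$, and the choice $\theta=0$ will display its
positivity. Reading positivity from matrices of kernels is also the method of
\cite{LW2}.

\begin{theorem}\label{T3}
Let $\B$ be a von Neumann algebra and let $\bl$ be Hermitian and analytic, for
instance w*-analytic and bounded on the unit ball. The following are
equivalent:
\begin{enumerate}
\item[(i)] $\bl$ is the germ of a CP family, as it is whenever \eqref{qsde}
has a CP solution;
\item[(ii)] $\bl$ is conditionally CP;
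\item[(iii)] $\bl$ has the form \eqref{form}, with $\bK\in M_{d+1}(\B)$ and an
analytic CP map $\bp$.
\end{enumerate}
In this case \eqref{int} has a unique solution, defined as long as its kernels
stay in $\Omega$. It is obtained by iteration on successive short intervals,
and it is a CP cocycle with germ $\bl$. If $\bl$ is linear, the iteration
converges for all $t$, and its limit is the unique linear CP solution of
\eqref{qsde}.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is in Theorem \ref{T1}.

\emph{The generator: \textup{(ii)}$\Rightarrow$\textup{(iii)}.}
By Theorem \ref{T1}, $\sum_{p\ne1}\bl^{(p)}$ is CP wherever it converges, and
it can be included in $\bp$. So we may assume that $\bl$ is linear. Take the
net of Theorem \ref{T2}, put $\tilde e_0=e_0-\sigma$ and $\tilde e_n=e_n$,
and define
\[
\varphi^\mu_\nu(X)=\lim\,(\tilde e_\mu|X\tilde e_\nu).
\]
The limit is taken weakly along an ultrafilter refining the net. It exists in
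$\B$ because the $\tilde e_\mu$ lie in $\N$ and the $q(\tilde e_\mu)$ are
uniformly bounded. The linear map $\bp$ is CP, since
\[
\sum_{k,l,\mu,\nu}B_{k\mu}^\dagger\varphi^\mu_\nu(X_k^\dagger X_l)B_{l\nu}
=\lim q\Bigl(\sum_{l,\nu}X_l\tilde e_\nu B_{l\nu}\Bigr)\ge0
\]
for all $X_k,B_{k\mu}\in\B$.

Put $\gamma^\mu_\nu=\lambda^\mu_\nu-\varphi^\mu_\nu$ and $\gamma=\gamma^0_0$.
Clearly $\gamma^m_n=0$. By Theorem \ref{T2}, $X\tilde e_0-\tilde e_0X$ tends
to $\partial X$ in every seminorm $\|\cdot\|_\eta$. Therefore
\begin{align*}
\lim\,(e_n|X\tilde e_0-\tilde e_0X)&=(e_n|\partial X),\\
\lim\,(X\tilde e_0-\tilde e_0X|Z\tilde e_0-\tilde e_0Z)&=(\partial X|\partial Z).
\end{align*}
The right sides are $\lambda^n_0(X)-\lambda^n_0(I)X$ and \eqref{diss}. The
left sides are the same expressions with $\varphi$ in place of $\lambda$.
The first equality thus gives $\gamma_0^n(X)=-K_n^\dagger X$ with
$K_n=-\gamma^n_0(I)^\dagger$, and by taking adjoints $\gamma_n^0(X)=-XK_n$.
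The second says that
\[
D(X)=\gamma(X)-\tfrac12\bigl(\gamma(I)X+X\gamma(I)\bigr)
\]
is a bounded Hermitian derivation of $\B$.

To see that $D$ is inner, apply Section 2 once more, with $d=0$ and
$\frac12D\circ D$ in place of $\bl$. Put $T(Xe_0B)=D(X)B$. By the Leibniz rule
the new quadratic form equals $T(\xi)^\dagger T(\xi)$ on $\N$, so \eqref{pos}
holds. Theorem \ref{T2} gives a net of means along which
$T(\sigma)=-T(e_0-\sigma)$ is bounded and
\[
T(X\sigma-\sigma X)=D(X)+XT(\sigma)-T(\sigma)X\to0\qquad\text{strongly.}
\]
Hence $D(X)=SX-XS$ for a weak cluster point $S\in\B$ of $T(\sigma)$. As $D$ is
Hermitian, we may replace $S$ by $(S-S^\dagger)/2$. Then
$K_0=S-\frac12\gamma(I)$ satisfies $\gamma(X)=-XK_0-K_0^\dagger X$, which
completes \eqref{form}.

\emph{The cocycle: \textup{(iii)}$\Rightarrow$\textup{(i)}.}
Fix $f,h$ and omit them from the notation. By \eqref{form},
\[
\dot W_r(Z)=W_r\bigl(\Lambda_r(Z)-\Phi_r(Z)+\theta\langle f(r)|h(r)\rangle Z\bigr).
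\]
So for either value $\theta=0,1$, equation \eqref{kern} is equivalent to
\begin{equation}\label{back}
Y(s)=X+\int_s^t\Lambda_r\bigl(Y(r)\bigr)\dd r.
\end{equation}
The function $w=\sum_{\mu,\nu}|f^\mu h^\nu|$ is locally integrable. Let
$\|X\|\le\rho<\rho'<R$. On the closed ball of radius $\rho'$, the map
$\Phi_r$ is bounded and Lipschitz with constants $O(w(r))$. Also
$W_s^{-1}W_r$ is close to the identity when $\int_s^rw$ is small. Consequently,
on every interval over which $\int w$ is small enough, the iteration of
\eqref{kern} is a contraction on the continuous paths in that ball. This gives
a unique solution, which can be continued until it approaches the boundary of
$\Omega$. Uniqueness in \eqref{back} gives the cocycle identity and the
compatibility with time shifts. Adaptedness and \eqref{germ} are immediate
from \eqref{back}.

To prove \eqref{cp}, let $[X_{kl}]\ge0$, and suppose that the paths
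$Y_{kl}(s)=\phi_{s,t}^{f_k,f_l}(X_{kl})$ exist on $[0,t]$. They lie in a ball
of radius $\rho<R$. By subdividing $[0,t]$ and using the cocycle identity, we
may assume that all their iterations converge on $[0,t]$. Take $\theta=0$ and
start from zero. The map $[Z_{kl}]\mapsto[\Phi_r^{f_k,f_l}(Z_{kl})]$ preserves
positivity because $\bp$ is CP. The maps $W_r$, applied entrywise, act by
congruence with the invertible matrix $\mathrm{diag}(V_r^{f_k})$, so they and
their inverses preserve positivity. Hence every iterate is a positive matrix,
and so is the limit $[Y_{kl}(0)]$.

\emph{The linear case.}
The $N$-th correction in the iteration on $[0,t]$ is now bounded by
$M(M\int_0^tw)^N/N!$, with $M$ independent of $N$. So the iteration converges
for every $t$. By \eqref{back} its limit is
\[
\phi_t^{f,h}=\sum_{N\ge0}\ \int_{0<r_1<\dots<r_N<t}
\Lambda_{r_1}\circ\dots\circ\Lambda_{r_N}\,\dd r_1\cdots\dd r_N,
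\]
and separating the last factor gives \eqref{weak}.

For any linear CP solution and any $\psi$ in the coherent domain, the
functional $X\mapsto\langle\psi|\phi_t(X)\psi\rangle$ is positive. Its norm
$\langle\psi|\phi_t(I)\psi\rangle$ is continuous in $t$. By polarization, the
difference $u_t$ of the functionals
$X\mapsto\langle\xi|\phi^{f,h}_t(X)\eta\rangle$ for two such solutions has
locally bounded norm. It satisfies $u_t(X)=\int_0^tu_r(\Lambda_r(X))\dd r$.
Iterating, $\|u_t\|\le M(M\int_0^tw)^N/N!$ for every $N$, so $u_t=0$.
\end{proof}

For nonlinear generators, Theorem \ref{T3} asserts only local existence, and
only for the integral equation. Neither restriction can be dropped, even when
$d=0$ and no convention about the noise is involved. Take $\B=\mathbb{C}$,
$K_0=0$ and $\lambda(x)=\varphi(x)=x^2$, which is CP by Schur's product
theorem. The solution of \eqref{int} is $\phi_t(x)=x/(1-tx)$. It explodes in
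finite time for $x>0$, and
\[
\frac{\dd}{\dd t}\phi_t(x)=\frac{x^2}{(1-tx)^2},\qquad\text{whereas}\qquad
\phi_t(\lambda(x))=\frac{x^2}{1-tx^2}.
\]
Nor does the normalization $\lambda(I)=0$ restore \eqref{qsde}. For
$\lambda(x)=1-x$ the solution is $\phi_t(x)=1-e^{-t}(1-x)$, and
$\dot\phi_t(x)-\phi_t(\lambda(x))=e^{-t}-1$.

When a nonlinear cocycle does satisfy \eqref{qsde} literally, as the
hypothesis of \cite[Theorem 3]{B} supposes, it is the cocycle constructed
above, provided its kernels $\phi^{f,h}_{s,t}(X)$ are bounded for bounded $t$
and $X$. Indeed, substituting \eqref{weak} into itself gives, uniformly for
bounded $Z$,
\[
\phi_{s,s'}^{f,h}(Z)=Z+\int_s^{s'}\Lambda_r(Z)\,\dd r
+O\Bigl(\Bigl(\int_s^{s'}w\Bigr)^2\Bigr).
\]
By the cocycle identity, $Y(s)=\phi^{f,h}_{s,t}(X)$ satisfies
$Y(s)=\phi^{f,h}_{s,s'}(Y(s'))$. So $Y$ is continuous, and summation over finer
and finer partitions of $[s,t]$ yields \eqref{back}.

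\end{document}
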